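\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\allowdisplaybreaks

\begin{document}

\title[Logarithmic error terms for weakly integrable functions]{Logarithmic error terms in the ergodic theorem\\ for weakly integrable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Gibbs--Markov maps and weakly integrable functions with regular tails, we prove that trimmed and untrimmed Birkhoff sums agree with those of a stable random walk to within a power of $\log N$, along a set of times with logarithmic gaps. For continued fractions we also find the exact threshold for error terms valid at all times.
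\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an ergodic transformation preserving a probability measure $\mu$ on $X$, and let $f\ge0$ be measurable. Write
\[S_N=\sum_{n=0}^{N-1}f(T^nx),\]
and let $S_N^{(r)}$ be this sum with its $r$ largest terms deleted. For integrable $f$, Birkhoff's theorem gives $S_N/N\to\int f\,d\mu$ a.e. For non-integrable $f$, Aaronson \cite{Aa} proved that no normalization of $S_N$ converges a.e.\ to $1$. Diamond and Vaaler \cite{DV} found that deleting one term can repair this: the partial quotients of almost every real number satisfy $S_N^{(1)}\sim N\log N/\log2$. Trimmed laws are now known for many mixing systems \cite{AN,AL,KS,NN}.

Haynes \cite{Ha} sought a quantitative form of these laws, with an error $O(N^{1-\delta})$. A deterministic main term cannot be this accurate, because for the partial quotients $(S_N-N\log N/\log 2)/N$ has a non-degenerate stable limit law \cite{Le}.\footnote{This also shows that \cite[Corollary 1]{Ha} cannot hold as stated, since its main term exceeds $N\log N/\log2$ by a multiple of $N\log\log N$. The term $n=0$ in the mixing hypothesis of that paper is unbounded when the partition is infinite. We use none of its results.} The fluctuations of order $N$ therefore have to be included in the main term. We show that they can be represented by a sum of independent stable variables, and that what remains is only a power of $\log N$.

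We work with Gibbs--Markov maps (cf.\ \cite{AD}). Let $X$ be the space of admissible sequences $x=(x_0,x_1,\ldots)$ for a transition matrix on the alphabet $\N$, let $T$ be the shift, and put $A_i=\{x_0=i\}$. Let $s(x,y)$ be the first index at which $x$ and $y$ differ. We make two assumptions.
\begin{enumerate}
\item[(M1)] There is a finite set of words, all of the same length $q_0\ge0$, such that any two letters $i,j$ are joined by an admissible word $iwj$ with $w$ in this set.
\item[(M2)] The probability measure $\mu$ is $T$-invariant and $\mu(A_i)>0$ for all $i$. The Jacobian $g_i>0$ of the inverse branch $x\mapsto ix$ satisfies
\[|\log g_i(x)-\log g_i(y)|\le b_0\theta^{s(x,y)}\qquad(x,y\in TA_i),\]
where $b_0>0$ and $0<\theta<1$ are constants.
\end{enumerate}
Condition (M1) says that the shift is mixing and has big images and preimages. We suppose that $f\ge0$ is constant on each $A_i$ and that
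\begin{equation}\label{tail}
\mu\{f>t\}=ct^{-\alpha}+O(t^{-\alpha-\beta}\log 2t)\qquad(t\ge1),
\end{equation}
where $c>0$, $0<\alpha<2$ and $0<\beta\le\min(\alpha,2-\alpha)$.

Let $\xi$ be a stable random variable with L\'evy measure $c\alpha t^{-\alpha-1}dt$ on $(0,\infty)$. This determines its law up to a translation. If $\alpha+\beta>1$ we fix the translation by requiring that
\begin{equation}\label{centre}
\E(\xi\wedge M)-\int_X (f\wedge M)\,d\mu\to0\qquad(M\to\infty),
\end{equation}
and otherwise we fix it arbitrarily. A \emph{coupling} is a probability space carrying a point $x$ with law $\mu$ and an i.i.d.\ sequence $\xi_1,\xi_2,\ldots$ with the law of $\xi$. We write $\Xi_N=\xi_1+\cdots+\xi_N$, and $\Xi_N^{(r)}$ for the trimmed sum. Implied constants in almost sure statements may be random and may depend on $r$. Our main result concerns the weakly integrable case.

\begin{theorem}\label{thmweak}
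Assume (M1), (M2), and \eqref{tail} with $\alpha=\beta=1$. There are an absolute constant $C$, a coupling, and a random set $\cR\subseteq\N$ of positive density with gaps $O(\log N)$, such that almost surely, for every $r\ge0$,
\[S_N^{(r)}=\Xi_N^{(r)}+O(\log^CN)\qquad(N\in\cR).\]
Moreover, with $W=\lceil\log^CN\rceil$, almost surely
\begin{equation}\label{sandwich}
\Xi_{N-W}\le S_N\le\Xi_{N+W}\qquad\text{for all large }N\in\N.
\end{equation}
\end{theorem}

For continued fractions this gives the following quantitative form of the Diamond--Vaaler theorem.

\begin{corollary}\label{corcf}
Let $x=[0;a_1,a_2,\ldots]$ be distributed according to the Gauss measure. Then $x$ can be coupled with i.i.d.\ variables $\xi_n$ satisfying
\[\E e^{-u\xi_n}=\exp\left(\frac{u(\log u+\gamma)}{\log2}\right)\qquad(u>0),\]
where $\gamma$ is Euler's constant, so that the conclusions of Theorem \ref{thmweak} hold for $S_N=a_1+\cdots+a_N$. In particular, almost surely,
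\[\sum_{n\le N}a_n-\max_{n\le N}a_n=\sum_{n\le N}\xi_n-\max_{n\le N}\xi_n+O(\log^CN)\qquad(N\in\cR).\]
\end{corollary}

We have not tried to optimize $C$, but a logarithm is needed. When $\alpha=1$ we have $\PP(\xi<0)>0$, so the sequence $\xi_n$ has runs of $\gg\log N$ negative terms before time $N$. Thus \eqref{sandwich} is impossible with $W=o(\log N)$.

For other tails the result is as follows.

\begin{theorem}\label{thmgeneral}
Assume (M1), (M2) and \eqref{tail}. There are a constant $C=C(\alpha,\beta)$, a coupling, and a random set $\cR\subseteq\N$ of positive density with gaps $O(\log N)$, such that almost surely, for every $r\ge0$,
\[S_N^{(r)}=\Xi_N^{(r)}+O\left(N^{(1-\beta)/\alpha}\log^CN\right)\qquad(N\in\cR).\]
\end{theorem}

The power of $N$ cannot be lowered under these hypotheses, as we show at the end of Section \ref{secdyn}.

The earlier approximations of such Birkhoff sums by stable processes that we know of are distributional. Functional limit theorems were proved by Philipp \cite{Ph} and Tyran-Kami\'nska \cite{TK}. Heinrich \cite{He} obtained the rate $O(N^{-1}\log^2N)$ for the distribution function of a single sum of partial quotients. For independent summands there are the almost sure approximations of Stout \cite{St} and of Berkes and Dehling \cite{BD}, whose errors are at least $N^{1/2}$, and the Wasserstein bounds of \cite{CDH}. Theorem \ref{thmweak} is a counterpart, for non-integrable functions of a dynamical system, of the Gaussian approximation of Koml\'os, Major and Tusn\'ady \cite{KMT}. Gaussian versions under dependence can be found in \cite{BLW,Ko}.

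The proof of Theorem \ref{thmgeneral} cuts the orbit into independent blocks and applies the following statement to the block sums.

\begin{proposition}\label{propind}
Let $M\ge2$ be a power of $2$, let $n\le M^\alpha$, and let $K\ge2+\log M$. Let $(Y_j)_{j\le n}$ and $(Y_j')_{j\le n}$ be two sequences, each consisting of independent random variables bounded above by $M$. Suppose that there are $c_j\in[K^{-1},K]$ such that both $Y=Y_j$ and $Y=Y_j'$ satisfy
\begin{equation}\label{hyp1}
\begin{aligned}
|\PP(Y>t)-c_jt^{-\alpha}|&\le Kt^{-\alpha-\beta}&&(1\le t<M),\\
\PP(Y\le-t)&\le Ke^{-t/K}&&(t\ge0),
\end{aligned}
\end{equation}
and that
\begin{equation}\label{hyp2}
|\E Y_j-\E Y_j'|\le KM^{1-\alpha-\beta}.
\end{equation}
Then the sequences can be coupled so that, with $C=C(\alpha,\beta)$,
\[\E\max_{k\le n}\Big|\sum_{j\le k}(Y_j-Y_j')\Big|\le K^CM^{1-\beta}.\]
\end{proposition}

In the proof of the proposition, the dyadic division of time comes from \cite{KMT} and the interpolation is of Lindeberg type. Integration by parts was used for Gaussian strong approximation by Chatterjee \cite{Ch}. The idea of cutting a Gibbs process into independent blocks is found in Lalley \cite{La} and Korepanov \cite{Ko}, and we use the cone argument of \cite{KKM}. An arbitrary regeneration structure would not suffice here, since the accumulated intensity of large terms would drift from its mean by about $N^{1/2}$. We construct cuts whose effect on the tails and on the means can be copied exactly in the i.i.d.\ sequence.

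Finally we explain why the set $\cR$ appears. In the Gaussian theory one approximates at every time. For dependent weakly integrable sequences a logarithmic error at every time can be impossible, and for continued fractions there is an exact threshold.

\begin{theorem}\label{thmall}
Let $\psi:\N\to(0,\infty)$, and suppose that $\psi(N)/\sqrt N$ is non-decreasing.
\begin{enumerate}
\item[(i)] If $\sum\psi(N)^{-2}<\infty$ then, under the hypotheses of Theorem \ref{thmweak}, there is a coupling in which $S_N=\Xi_N+o(\psi(N))$ almost surely as $N\to\infty$ through all integers.
\item[(ii)] If $\sum\psi(N)^{-2}=\infty$ then, for the partial quotients, every coupling satisfies
\[\limsup_{N\to\infty}\frac{|S_N-\Xi_N|}{\psi(N)}=\infty\quad\text{almost surely}.\]
\end{enumerate}
\end{theorem}

For continued fractions, then, the error $N^{1/2}\log^{1/2+\epsilon}N$ can be achieved at all times and $N^{1/2}\log^{1/2}N$ cannot. Allowing time to shift by $O(\log N)$ reduces the error to a power of $\log N$.

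\section{Proof of Proposition \ref{propind}}

In this section $A\lesssim B$ means that $|A|\le K^CB$ for some $C=C(\alpha,\beta)$. Note that $\beta\le1$ and $\log 2n\lesssim1$. Put $R=(2K)^{1/\alpha}$. If $M\le8R$ then $n\lesssim1$ and $\E|Y_j|+\E|Y_j'|\lesssim1$, so any coupling will do. We therefore assume that $M>8R$.

Give $\R^n$ the norm $\|y\|=\max_k|y_1+\cdots+y_k|$. A \emph{test function} is a smooth bounded function $F$ on $\R^n$ which has bounded derivatives and is $1$-Lipschitz for this norm. By Kantorovich--Rubinstein duality and mollification, the minimum of $\E\|Y-Y'\|$ over all couplings is the supremum of $|\E F(Y)-\E F(Y')|$ over test functions. We will compare both sequences with a third one, whose laws contain smooth components on all scales.

Let $\Lambda\ge K$ be a fixed power of $K$, to be chosen below, and put $\varphi_0(t)=(2\Lambda)^{-1}e^{-|t|/\Lambda}$. Let $\varphi$ be the probability density on $(1/4,4)$ proportional to
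\[\exp\left(-(t-1/4)^{-1}-(4-t)^{-1}\right),\]
and put $\varphi_k(t)=2^{-k}\varphi(2^{-k}t)$ for $1\le k\le k_*=\log_2M-2$. These densities satisfy
\begin{equation}\label{score}
\int\exp\left(|2^k\varphi_k'/\varphi_k|^{1/2}\right)\varphi_k\,dt\ll1\qquad(0\le k\le k_*).
\end{equation}
Given \emph{labels} $k_1,\ldots,k_n\in\{0,\ldots,k_*\}$, write
\[\sigma_j=2^{k_j},\qquad\sigma_I=\max_{j\in I}\sigma_j,\qquad Q=\max_I\sum_{j\in I}(\sigma_j/\sigma_I)^\alpha,\]
where $I$ runs over the subintervals of $\{1,\ldots,n\}$.

\begin{lemma}\label{lemtel}
Fix the labels, and let $Z_1,\ldots,Z_n$ be independent with densities $\varphi_{k_j}$. Let $H_j$ be Lipschitz functions with $|H_j|\le\sigma_j^{2-\beta}\varphi_{k_j}$ and $|H_j'|\le\sigma_j^{1-\beta}\varphi_{k_j}$. Then for every test function $F$,
\[\sum_{i=1}^n\E\left[\frac{H_i(Z_i)}{\varphi_{k_i}(Z_i)}\,\partial_i^2F(Z)\right]\lesssim M^{1-\beta}Q.\]
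\end{lemma}

\begin{proof}
Write $\mathcal E_i[G]=\E[G(Z)H_i(Z_i)/\varphi_{k_i}(Z_i)]$, and let $\Omega$ be the maximum of $1$ and the numbers $\sigma_j|\varphi_{k_j}'/\varphi_{k_j}|(Z_j)$. By \eqref{score} and Jensen's inequality, $\E\Omega\ll\log^22n$. For bounded smooth $G$ with bounded gradient, integration by parts in the $j$th variable gives
\begin{equation}\label{parts}
|\mathcal E_i[\partial_jG]|\le\sigma_i^{2-\beta}\sigma_j^{-1}\,\E[\Omega|G(Z)|].
\end{equation}
Here we use the bound for $H_i$ when $j\ne i$, and the bound for $H_i'$ when $j=i$.

Regard $F$ as a function of the partial sums, and let $v_k$ be the modulus of its derivative with respect to the $k$th partial sum. The Lipschitz condition says that $\sum_kv_k\le1$ at every point. Hence $|\partial_jF|\le1$, and
\[|\partial_jF-\partial_{j'}F|\le v(I):=\sum_{k\in I}v_k\qquad(j,j'\in I).\]

Let $d=\lceil\log_2n\rceil$. For $0\le l\le d$, divide $\{1,\ldots,n\}$ into consecutive intervals of length $2^l$, the last possibly shorter. In each interval choose an index at which $\sigma_j$ is largest. Let $j_l=j_l(i)$ be the index chosen in the interval of level $l$ containing $i$. Since $j_0=i$,
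\[\partial_i^2=\partial_{j_d}^2+\sum_{l<d}(\partial_{j_l}+\partial_{j_{l+1}})(\partial_{j_l}-\partial_{j_{l+1}}).\]
Let $I$ be an interval of level $l<d$, and let $\hat I$ be the interval of level $l+1$ containing it. Apply \eqref{parts} with $G=(\partial_{j_l}-\partial_{j_{l+1}})F$. We have $|G|\le v(\hat I)$ and $\sigma_{j_{l+1}}\ge\sigma_{j_l}=\sigma_I$. So the terms of level $l$ with $i\in I$ contribute at most
\[\frac{2}{\sigma_I}\sum_{i\in I}\sigma_i^{2-\beta}\,\E[\Omega v(\hat I)]\le2M^{1-\beta}Q\,\E[\Omega v(\hat I)],\]
where we used $2-\beta\ge\alpha$. The sum of $v(\hat I)$ over all $I$ of level $l$ is at most $2$. In the same way the terms $\partial_{j_d}^2$ contribute at most $M^{1-\beta}Q\,\E\Omega$. The total is at most $(4d+1)M^{1-\beta}Q\,\E\Omega$.
\end{proof}

Let $p_k=p_02^{-k\alpha}$ for $0\le k\le k_*$, where $p_0\asymp1$ is chosen so that $\sum p_k=1$.

\begin{lemma}\label{lemQ}
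If the labels are independent with law $(p_k)$ then $\E Q\lesssim1$.
\end{lemma}

\begin{proof}
Put $\lambda=1/(8k_*+8)$. For $0\le l\le k_*$ we have
\[\E\left[e^{\lambda(\sigma_1/2^l)^\alpha}1_{\{\sigma_1\le2^l\}}\right]\le1-\PP(\sigma_1>2^l)+2\lambda(l+1)p_l.\]
If $l<k_*$ then $\PP(\sigma_1>2^l)\ge p_l/4$, so the right side is at most $1$. If $l=k_*$ it is at most $1+4M^{-\alpha}$. Multiply these bounds over $j\in I$, and then sum over $I$ and over the possible values $2^l$ of $\sigma_I$. Since $n\le M^\alpha$, we get $\E e^{\lambda Q}\le e^4n^2(k_*+1)$. Jensen's inequality completes the proof.
\end{proof}

Both lemmas remain true if $n$ is replaced by a smaller number.

We now define the intermediate laws. Let $\nu_j$ be the sum of two measures. The first is supported on $(R,M]$ and gives mass $c_jt^{-\alpha}$ to $(t,\infty)$ for $R\le t<M$. Its total mass is at most $1/2$. The second has density $(1-c_jR^{-\alpha})\varphi_0(t-b_j)$. If $\alpha+\beta\le1$ we take $b_j=0$. Otherwise we choose $b_j$ so that $\nu_j$ has mean $\E Y_j$. This choice does not depend on $\Lambda$, and \eqref{hyp1} gives $b_j\lesssim1$. Fix $\Lambda$ larger than $K$, $R$ and all $|b_j|$. Then $\varphi_0(t-b_j)\asymp\varphi_0(t)$. Also $\sum_{k\ge1}p_k\varphi_k$ is supported on $(0,M)$ and is $O((1+t)^{-1-\alpha})$ there. Therefore
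\begin{equation}\label{minor}
\nu_j\ge\kappa\sum_{k=0}^{k_*}p_k\varphi_k(t)\,dt,\qquad\text{with }\kappa^{-1}\lesssim1.
\end{equation}

Let $\mu_j$ be the law of $Y_j$. What follows applies equally to the laws of the $Y_j'$, with the same $\nu_j$. Define
\[h_j(t)=\int_{-\infty}^t(\nu_j-\mu_j)\big((-\infty,y]\big)\,dy,\]
so that $h_j''=\nu_j-\mu_j$. From \eqref{hyp1} we obtain
\[|h_j|+|h_j'|\lesssim\varphi_0\ \text{ on }(-\infty,2],\qquad h_j'(t)\lesssim t^{-\alpha-\beta}\ \text{ on }[1,M),\qquad h_j'(t)\lesssim t^{-2}\ \text{ on }[M,\infty).\]
We also have
\[h_j(t)\lesssim t^{1-\alpha-\beta}\qquad(1\le t\le M).\]
When $\alpha+\beta\le1$ this follows by integrating from the left. When $\alpha+\beta>1$ we integrate from the right and use that $h_j(+\infty)$, the difference of the means, is at most $KM^{1-\alpha-\beta}$ in modulus by \eqref{hyp2}.

Let $\chi$ be a smooth function which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Write $h_j=\sum_{k=0}^{k_*}h_{j,k}+h_j^*$, where
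\[h_{j,0}=\chi h_j,\qquad h_{j,k}(t)=\big(\chi(2^{-k}t)-\chi(2^{1-k}t)\big)h_j(t)\quad(k\ge1).\]
For $k\ge1$ we have $p_k\varphi_k\gg2^{-k(1+\alpha)}$ on the support of $h_{j,k}$. Thus for $0\le k\le k_*$,
\begin{equation}\label{pieces}
h_{j,k}\lesssim2^{k(2-\beta)}p_k\varphi_k,\qquad h_{j,k}'\lesssim2^{k(1-\beta)}p_k\varphi_k,\qquad\int|(h_j^*)'|\,dt\lesssim M^{1-\alpha-\beta}.
\end{equation}

Fix a test function $F$. For $0\le\tau\le1$, let $Z$ have independent coordinates with laws $(1-\tau)\mu_j+\tau\nu_j$, and put $\Phi(\tau)=\E F(Z)$. If $Z^{j,t}$ denotes $Z$ with its $j$th coordinate replaced by $t$, then
\[\Phi'(\tau)=-\sum_j\E\int\partial_jF(Z^{j,t})\,h_j'(t)\,dt.\]
In particular $\Phi'(\tau)\lesssim nM\le M^3$. By \eqref{pieces} the functions $h_j^*$ contribute $\lesssim nM^{1-\alpha-\beta}\le M^{1-\beta}$ to this sum. After an integration by parts, the remaining contribution is
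\begin{equation}\label{main}
\sum_{j,k}\E\int\partial_j^2F(Z^{j,t})\,h_{j,k}(t)\,dt.
\end{equation}

By \eqref{minor} we can generate $Z$ as follows. Each index is independently declared \emph{active} with probability $\tau\kappa$. An active index $j$ receives a label $k_j$ with law $(p_k)$, and $Z_j$ is then drawn from $\varphi_{k_j}$. The other coordinates are drawn from the normalized remainders of their laws. In these terms \eqref{main} equals
\[\frac1{\tau\kappa}\,\E\sum_{j\text{ active}}\frac{h_{j,k_j}(Z_j)}{p_{k_j}\varphi_{k_j}(Z_j)}\,\partial_j^2F(Z).\]
Condition on the active set, on the labels, and on the inactive coordinates. Then $F$ is a test function of the active coordinates, and \eqref{pieces} allows us to apply Lemma \ref{lemtel}. Averaging over the labels with Lemma \ref{lemQ}, we find that $\Phi'(\tau)\lesssim M^{1-\beta}/\tau$. Use this bound for $\tau\ge M^{-3}$ and the crude bound for smaller $\tau$. The result is $\Phi(1)-\Phi(0)\lesssim M^{1-\beta}$. The value $\Phi(1)$ is the same for the two sequences, so the proposition follows.

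\section{Proofs of Theorems \ref{thmweak} and \ref{thmgeneral} and Corollary \ref{corcf}}\label{secdyn}

We need some standard facts about $\xi$ \cite[Chapter 2]{Zo}. Its density is continuous, is positive on a half-line $(a,\infty)$, and is $O(t^{-\alpha-1})$ as $t\to\infty$. We have $\E e^{-u\xi}<\infty$ for all $u>0$, and
\[\PP(\xi>t)=ct^{-\alpha}+O(t^{-2\alpha}+t^{-\alpha-1}\log2t)\qquad(t\ge1).\]
Thus $\xi$ also satisfies \eqref{tail}. Integrating the difference of the two tails shows that \eqref{centre} can be arranged when $\alpha+\beta>1$, and that in all cases
\begin{equation}\label{means}
\E(\xi\wedge M)-\int_X(f\wedge M)\,d\mu\ll M^{1-\alpha-\beta}\log^2M\qquad(M\ge2).
\end{equation}

In what follows $(U_n)$ denotes either of the two sequences $U_n=f(T^{n-1}x)$ and $U_n=\xi_n$, and $U$ denotes $f$ or $\xi$ accordingly. We say that one measure is \emph{dominated} by another if it is at most a fixed constant multiple of it.

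\begin{lemma}\label{lemcuts}
There is a random set $\cR\subseteq\N$ which can be defined jointly with each of the two sequences and has the following properties. Let $J_0,J_1,\ldots$ be the consecutive intervals of $\N$ which end at the points of $\cR$, and call them blocks. The lengths $\ell_1,\ell_2,\ldots$ of $J_1,J_2,\ldots$ are i.i.d., and each is a fixed multiple of a geometric variable. Conditionally on $\cR$, both sequences satisfy the following.
\begin{enumerate}
\item[(a)] The restrictions to different blocks are independent. For $j\ge1$ the law on $J_j$ depends only on $\ell_j$. For the first sequence the same holds for the letters of $x$.
\item[(b)] The law of each $U_n$ is dominated by the law of $U$. The law of each pair $(U_n,U_{n'})$ with $n\ne n'$ is dominated by that of two independent copies of $U$.
\item[(c)] There are numbers $c_n\in\{0\}\cup[c,2c]$, the same for both sequences, with
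\[\PP(U_n>t)=c_nt^{-\alpha}+O(t^{-\alpha-\beta}\log2t)\qquad(t\ge1).\]
If $c_n=0$ then $U_n$ is bounded by a constant. We have $c_n=c$ on a fixed arithmetic progression which meets every block.
\item[(d)] For $j\ge1$ and all large $M$, the values of $\sum_{n\in J_j}\E(U_n\wedge M)$ for the two sequences differ by $O(\ell_jM^{1-\alpha-\beta}\log^2M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\cL_iu(x)=1_{TA_i}(x)g_i(x)u(ix)$ and $\cL=\sum_i\cL_i$. Then $\cL1=1$ and $\int\cL_iu\,d\mu=\int_{A_i}u\,d\mu$. For a word $I=i_1\cdots i_m$ put $\cL_I=\cL_{i_m}\cdots\cL_{i_1}$, so that the cylinder of $I$ has measure $\int\cL_I1\,d\mu$.

Choose $b$ with $b':=b_0+\theta b<b$. Let $\cC_b$ be the cone of bounded functions $u\ge0$ such that $u(x)\le\exp(b\theta^{s(x,y)})u(y)$ whenever $x_0=y_0$. By (M2), $\cL_i\cC_b\subseteq\cC_{b'}$. By (M1) the measures $\mu(TA_i)$ are bounded below, so $g_i\asymp\mu(A_i)$. Consequently, for $u\in\cC_b$,
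\begin{equation}\label{dist}
\cL_iu\asymp\int_{A_i}u\,d\mu\ \text{ on }TA_i,\qquad\cL u\ll\int u\,d\mu.
\end{equation}

Let $q=2q_0+1$ and $m=q+1$. Since $f$ is unbounded, we can fix a letter $i_*$ on which $f>q(a+1)$. By (M1) there are words $w'(i)$ and $w''(j)$ of length $q_0$, taken from a finite set, such that
\[w(i,j)=w'(i)\,i_*\,w''(j)\]
joins $i$ to $j$. Divide $\N$ into \emph{periods} of length $m$. Each period consists of a \emph{leading} position followed by a \emph{bridge} of $q$ positions. For an admissible word $I=iw$ of length $m$, define
\[\cP_Iu(x)=1_{\{w=w(i,x_0)\}}\int_{A_i}u\,d\mu,\qquad\cD_I=\frac{\cL_I-\epsilon\cP_I}{1-\epsilon},\]
where $0<\epsilon\le1/2$ is small.

Let $u\in\cC_b$. The function $\cP_Iu$ is constant on each $A_j$. The words $w(i,j)$ use only finitely many letters, so \eqref{dist} gives $\cP_Iu\le B\cL_Iu$ for a constant $B$. Subtracting $\epsilon\cP_Iu$ from $\cL_Iu$ therefore multiplies the Lipschitz constant of its logarithm on $A_j$ by at most $(1-B\epsilon)^{-1}$. For small $\epsilon$ it follows that $\cP_I$ and $\cD_I$ both preserve $\cC_b$, and that
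\begin{equation}\label{dom}
\cP_Iu\ll\cL_Iu,\qquad\cD_Iu\ll\cL_Iu\qquad(u\in\cC_b).
\end{equation}
Also $\sum_I\cP_Iu=\int u\,d\mu$. So each of the operators $\sum_I\cP_I$ and $\sum_I\cD_I$ fixes $1$ and preserves integrals.

Put $\mathcal B_{I,1}=\epsilon\cP_I$ and $\mathcal B_{I,0}=(1-\epsilon)\cD_I$. The non-negative numbers
\begin{equation}\label{joint}
\int\mathcal B_{I_n,\eta_n}\cdots\mathcal B_{I_1,\eta_1}1\,d\mu
\end{equation}
are the consistent finite dimensional laws of a sequence of words $I_n$ and flags $\eta_n\in\{0,1\}$. Summing over the flags shows that $x=I_1I_2\cdots$ has law $\mu$. Summing over the words shows that the flags are i.i.d.\ with $\PP(\eta_n=1)=\epsilon$. Call a period \emph{flagged} if $\eta_n=1$, and let $\cR$ be the set of central positions of the flagged bridges.

A flagged bridge is equal to $w(i,j)$, where $i$ and $j$ are the adjacent leading letters. Moreover $\sum_w\cP_{iw}u$ is the constant $\int_{A_i}u\,d\mu$. So if we sum over the flagged bridges, \eqref{joint} factorizes over the stretches between them. The two sides $w'(i)$ and $w''(j)$ of a flagged bridge are determined by the stretches on the left and on the right respectively. This proves (a) for the first sequence.

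Now condition on the flags. The word in a flagged period has law $\int\cP_I1\,d\mu$, and the word in any other period has law $\int\cD_I1\,d\mu$. Hence every leading letter has its stationary law. A flagged bridge has the finitely supported law $\rho$ of $w(i,j)$, where $i$ and $j$ are independent stationary letters. An unflagged bridge has law $(\mu_q-\epsilon\rho)/(1-\epsilon)$, where $\mu_q$ is the stationary law of $q$ letters. This gives (c), with $c_n$ equal to $c$, $0$ and $c/(1-\epsilon)$ in the three cases.

For (b), note that $\mu(A_i\cap T^{-n}A_j)\ll\mu(A_i)\mu(A_j)$ for $n\ge1$, by \eqref{dist}. Together with \eqref{dom}, this handles single letters and pairs in the same period. For a pair in different periods, sum in the earlier period over all words having the letter $i$ in the given place. We obtain a function in $\cC_b$ which is $O(\mu(A_i))$. The intervening periods preserve its integral and keep it in $\cC_b$, so by \eqref{dist} and \eqref{dom} it remains $O(\mu(A_i))$. Applying \eqref{dom} in the later period gives the bound $O(\mu(A_i)\mu(A_j))$.

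It remains to build the second sequence from the same flags. Let $\bar f>q(a+1)$ be the mean under $\rho$ of the sum of $f$ over a bridge. Let $\rho'$ be the law of $q$ independent variables which are uniform on the unit interval centred at $\bar f/q$. Let $\mu_q'$ be the law of $q$ independent copies of $\xi$. After decreasing $\epsilon$ at the outset, we have $\epsilon\rho'\le\mu_q'$. Given the flags, fill all leading positions and bridges independently. Use the law of $\xi$ for leading positions, $\rho'$ for flagged bridges, and $(\mu_q'-\epsilon\rho')/(1-\epsilon)$ for the other bridges. Without the conditioning this is an i.i.d.\ sequence with the law of $\xi$. Properties (a)--(c) hold with the same $c_n$.

Finally, a block $J_j$ with $j\ge1$ contains the end of one flagged bridge and the complementary beginning of another. For large $M$ these positions contribute $\bar f$ to the sum in (d), for both sequences. Each unflagged bridge contributes $(q\E(U\wedge M)-\epsilon\bar f)/(1-\epsilon)$, and each leading position contributes $\E(U\wedge M)$. So (d) follows from \eqref{means}.
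\end{proof}

To construct a coupling, we may now choose $\cR$ first and then couple the two conditional laws. The next lemma describes the block sums.

\begin{lemma}\label{lemblock}
Condition on $\cR$. Let $J$ be a block of length $\ell$, let $Y=\sum_{n\in J}U_n$, and let $n^*$ be the first index in $J$ at which $|U_n|$ is largest. For $n\in J$, $t\ge1$ and $M\ge2$ we have
\begin{align}
\PP(Y>t,\ n^*=n)&=c_nt^{-\alpha}+O(\ell^5t^{-\alpha-\beta}\log2t),\label{blocktail}\\
\E(Y\wedge M)&=\sum_{n\in J}\E(U_n\wedge M)+O(\ell^4M^{1-\alpha-\beta}\log M).\label{blockmean}
\end{align}
Also $\PP(Y\le-t)\ll\ell e^{-t/\ell}$ for $t\ge0$.
\end{lemma}

\begin{proof}
The last statement is a union bound. For \eqref{blocktail} we may assume that $t\ge2$. Suppose that exactly one of the events $\{Y>t,\,n^*=n\}$ and $\{U_n>t\}$ occurs. Then $|U_n|>t/\ell$. Choose $n'\in J\setminus\{n\}$ with $|U_{n'}|$ largest, so that $|Y-U_n|\le\ell|U_{n'}|$. Either $|U_{n'}|>t/(2\ell)$, or else $n^*=n$ and
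\[|U_n-t|\le\ell|U_{n'}|\le t/2.\]
By Lemma \ref{lemcuts}(b), the first case has probability $O(\ell(\ell/t)^{2\alpha})$. For the second we use
\[\PP(|U-t|\le y)\ll yt^{-\alpha-1}+t^{-\alpha-\beta}\log2t\quad(y\le t/2),\qquad\E(|U|\wedge t)\ll t^{1-\beta}\log2t.\]
These give probability $O(\ell^2t^{-\alpha-\beta}\log2t)$. Since $\beta\le\alpha$, \eqref{blocktail} follows from Lemma \ref{lemcuts}(c).

The difference $Y\wedge M-\sum(U_n\wedge M)$ vanishes unless the largest term $U_n$ exceeds $M/\ell$. In that case its modulus is at most $2\sum_{n'\ne n}|U_{n'}\wedge M|$. By Lemma \ref{lemcuts}(b) its expectation is $O(\ell^2(\ell/M)^\alpha M^{1-\beta}\log M)$, which proves \eqref{blockmean}.
\end{proof}

We now prove Theorem \ref{thmgeneral}. The set $\cR$ has positive density and gaps $O(\log N)$ almost surely. Condition on it, and let $Y_j$ and $Y_j'$ be the sums of the two sequences over $J_j$. For $k\ge1$, consider the group of blocks with $2^k\le j<2^{k+1}$, and let $M$ be the least power of $2$ with $M^\alpha\ge k^42^k$. Almost surely, for all large $k$, we have $\ell_j\le k^2$ for every $j<2^{k+1}$. Lemmas \ref{lemcuts} and \ref{lemblock} then show that the variables $Y_j\wedge M$ and $Y_j'\wedge M$ in the group satisfy the hypotheses of Proposition \ref{propind} with $K=k^{14}$.

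Couple these variables by the proposition, and extend the coupling to the individual letters and to the $\xi_n$ by conditional sampling. Do this independently for the different groups, and use any coupling on $J_0$ and on the finitely many groups where the hypotheses fail. The choice for each group depends only on a finite list of lengths, so the construction is measurable.

The probability that some $Y_j$ or $Y_j'$ in the $k$th group exceeds $M$ is $O(2^kk^2M^{-\alpha})=O(k^{-2})$. By Markov's inequality and the Borel--Cantelli lemma, the partial sums of $Y_j-Y_j'$ within the $k$th group are almost surely $O(k^C2^{k(1-\beta)/\alpha})$ for a suitable $C$. Summing over the groups and increasing $C$, we obtain
\begin{equation}\label{untrimmed}
S_N-\Xi_N=O\left(N^{(1-\beta)/\alpha}\log^CN\right)\qquad(N\in\cR).
\end{equation}

Next fix $r\ge1$ and put $z=(2^k/k^2)^{1/\alpha}$. We claim that almost surely, for all large $k$, both sequences have the following two properties.
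\begin{enumerate}
\item[(1)] At least $r$ of the first $2^k$ terms exceed $z$.
\item[(2)] If $n\le2^{k+1}$ and $|U_n|>z/(2k^2)$, then all other terms in the block of $n$ have modulus at most $k^{10/\alpha}$.
\end{enumerate}
Indeed, the relevant blocks have length at most $k^2$. By Lemma \ref{lemcuts}, the number of terms counted in (1) has conditional mean $\asymp k^2$ and conditional variance $O(k^2)$. So (1) fails with probability $O(k^{-2})$. By Lemma \ref{lemcuts}(b), property (2) fails with probability
\[\ll2^kk^2(k^2/z)^\alpha k^{-10}\ll k^{-2}.\]
The claim follows from the Borel--Cantelli lemma.

Let $N\in\cR$ with $2^k\le N<2^{k+1}$. A block containing a term of modulus greater than $z/(2k^2)$ has its sum within $k^{2+10/\alpha}$ of that term. Every other block has sum at most $z/2$. In view of (1), the $r$ largest terms up to time $N$ and the $r$ largest block sums have totals which differ by $O(k^{2+10/\alpha})$. By \eqref{untrimmed}, corresponding block sums of the two sequences differ by $O(N^{(1-\beta)/\alpha}\log^CN)$, and hence so do the totals of the $r$ largest of them. Subtracting from \eqref{untrimmed} proves Theorem \ref{thmgeneral}.

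The first assertion of Theorem \ref{thmweak} is the case $\alpha=\beta=1$. In this case $\E\xi=+\infty$, so there is a $u>0$ with $\E e^{-u\xi}\le e^{-2u}$, and thus $\PP(\Xi_h\le h)\le e^{-uh}$. Almost surely, for all large $N$, every sum of $h\ge\log^2N$ consecutive terms among $\xi_1,\ldots,\xi_{2N}$ therefore exceeds $h$. Let $N^+$ be the first element of $\cR$ which is at least $N$. Since $f\ge0$,
\[S_N\le S_{N^+}\le\Xi_{N^+}+O(\log^CN)\le\Xi_{N+W}\]
for all large $N$, where $W=\lceil\log^{C+2}N\rceil$. The lower bound is proved in the same way. This gives \eqref{sandwich} after renaming $C$.

For Corollary \ref{corcf}, code the irrationals in $(0,1)$ by their partial quotients, and let $\mu$ be the Gauss measure. Then (M1) holds with $q_0=0$. We have
\[g_i(x)=\frac{1+x}{(i+x)(i+1+x)},\qquad|x-y|\le2^{1-s(x,y)},\]
so (M2) holds too. Since $\mu\{a_1\ge k\}=\log_2(1+1/k)$, the function $f=a_1$ satisfies \eqref{tail} with $\alpha=\beta=1$ and $c=1/\log2$. Also $\int(f\wedge M)\,d\mu=c\log M+o(1)$. The Laplace transform of $\xi$ has the form $\exp(cu\log u+c'u)$. As $u\to0$, \eqref{centre} gives
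\[1-\E e^{-u\xi}=u^2\int_0^\infty e^{-uM}\E(\xi\wedge M)\,dM+O(u^2)=-cu(\log u+\gamma)+o(u).\]
Therefore $c'=c\gamma$, and the corollary follows.

To see that the power of $N$ in Theorem \ref{thmgeneral} is sharp, let $\beta<1$ and take $f=\lceil a_1^{\beta/\alpha}\rceil^{1/\beta}$. This function satisfies \eqref{tail}. Its values lie in the set $V=\{k^{1/\beta}:k\in\N\}$, whose gaps near $t$ are $\asymp t^{1-\beta}$. Suppose that the error were $o(N^{(1-\beta)/\alpha})$ for both $r=0$ and $r=1$. Then, with probability tending to $1$, the maximum of $\xi_1,\ldots,\xi_{N^+}$ would lie within $o(N^{(1-\beta)/\alpha})$ of $V$, and $N^+\le2N$. For small $\delta>0$ this maximum exceeds $\delta N^{1/\alpha}$ with probability at least $1/2$. But the density of $\xi$ is $O(t^{-\alpha-1})$, so the expected number of $n\le2N$ for which $\xi_n$ is both this large and this close to $V$ tends to $0$. This is a contradiction.

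\section{Proof of Theorem \ref{thmall}}

For (i) we again condition on $\cR$, but now we couple each block separately. Consider a block $J=J_j$ with $j\ge1$, of length $\ell$, and let $Y$ and $Y'$ be the two sums over $J$. Put $p=\delta\ell^{-6}$, where $\delta>0$ is a small constant.

For each $n\in J$ with $c_n>0$, consider the law of $Y$ restricted to the event $\{n^*=n\}$, and the corresponding measure for $Y'$. By \eqref{blocktail} both have mass at least $p$. For $0<y\le p$, their upper $y$-quantiles are both
\[c_n/y+O(\ell^5\log(2/y)).\]
Couple the uppermost mass $p$ of these two measures by quantiles, splitting an atom if necessary, and call this the \emph{matched} part. There the terms of largest modulus occupy the same position in the two sequences. Couple the remaining mass arbitrarily. On the unmatched part we have $Y,Y'\le O(\ell^6)$. This includes the case $c_{n^*}=0$, in which all terms of the block are bounded by a constant. Extend the coupling to the individual terms by conditional sampling.

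Let $D=Y-Y'$. The quantile estimate and the exponential lower tails give $\E D^2\ll\ell^{12}$. Since $|Y\wedge M-Y'\wedge M|\le|D|$, dominated convergence, \eqref{blockmean} and Lemma \ref{lemcuts}(d) give $\E D=0$.

Let $D^*$ be the largest modulus of the difference between corresponding partial sums inside $J$. On the matched part,
\[D^*\le|D|+\ell(V+V'),\]
where $V$ and $V'$ are the second largest moduli of terms in the two sequences. By Lemma \ref{lemcuts}(b), $\PP(V>t)+\PP(V'>t)\ll\ell^2t^{-2}$. On the unmatched part, $D^*\ll\ell^6+\sum_{n\in J}\max(-\xi_n,0)$. Hence $\PP(D^*>t)\ll\ell^{12}t^{-2}$.

Carry out this construction independently in all blocks, with any coupling on $J_0$, and remove the conditioning. Since $\ell_j$ has moments of all orders, the resulting pairs $(D_j,D_j^*)$ are i.i.d.\ and satisfy
\[\E D_j=0,\qquad\E D_j^2<\infty,\qquad\PP(D_j^*>t)\ll t^{-2}.\]
The Borel--Cantelli lemma gives $D_j^*=o(\psi(j))$ almost surely. If $N\in J_j$ then $j\le N$, so the law of the iterated logarithm yields
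\[S_N-\Xi_N=O\big(\sqrt{N\log\log N}\big)+o(\psi(N)).\]
The monotonicity assumption gives $\sum_{n\le N}\psi(n)^{-2}\ge N\psi(N)^{-2}\log N$, so that $\psi(N)\gg\sqrt{N\log N}$. This proves (i).

For (ii) we compare increments, as in Breiman's lower bound \cite{Br} for Gaussian approximation, but we count adjacent pairs of large terms. The set where $a_1=k$ and $a_2\ge l$ is an interval of length $1/(k(kl+1))$, and the Gauss density tends to $1/\log2$ at the origin. Thus, as $s,t\to\infty$,
\[\mu\{a_1>s,\ a_2>t\}\sim\frac1{st\log2},\qquad\text{whereas}\qquad\PP(\xi_1>s,\ \xi_2>t)\sim\frac1{st\log^22}.\]

For $\lambda>0$, let $P_N(\lambda)$ be the number of $n\le N$ with $a_n>\lambda\psi(n)$ and $a_{n+1}>\lambda\psi(n+1)$. Define $P_N'(\lambda)$ in the same way from the $\xi_n$. Put
\[\Sigma_N=\sum_{n\le N}\frac1{\psi(n)\psi(n+1)},\]
which tends to infinity by hypothesis. The Gauss--Kuzmin--L\'evy theorem \cite[Chapter 1]{IK} provides a constant $\theta_1<1$ such that
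\[|\mu(A\cap T^{-n}B)-\mu(A)\mu(B)|\ll\theta_1^n\mu(A)\mu(B)\qquad(n\ge2)\]
whenever $A$ is determined by $a_1$ and $a_2$ and $B$ is measurable. So the variance of $P_N(\lambda)$ is at most a constant times its mean. The same is true of $P_N'(\lambda)$, by independence. Consequently, in probability,
\[\frac{P_N(\lambda)}{\Sigma_N}\to\frac1{\lambda^2\log2},\qquad\frac{P_N'(\lambda)}{\Sigma_N}\to\frac1{\lambda^2\log^22}.\]

Suppose that in some coupling the upper limit in (ii) is finite with positive probability. Then there are a constant $B$ and an event of positive probability on which $|S_N-\Xi_N|\le B\psi(N)$ for all $N$. On this event $|a_n-\xi_n|\le2B\psi(n)$ for all $n$, and hence $P_N'(\lambda+2B)\le P_N(\lambda)$ for all $N$. Letting $N\to\infty$ gives
\[\frac{\lambda^2}{(\lambda+2B)^2}\le\log2.\]
Since $\log2<1$, this is false for large $\lambda$, and (ii) is proved.

\end{document}
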